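# Sharp decay and Newtonian asymptotics for large weak solutions of the FENE dumbbell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the FENE dumbbell model on $\mathbb R^d$, $d\ge2$, with either the full or the co-rotational drag term, for finite-entropy weak solutions of arbitrary size. For $0<s\le d/2+1$ we prove that the kinetic energy is $O(t^{-s})$ if and only if the same holds for the heat flow of an explicit effective initial velocity. The endpoint $d/2+1$ is optimal. We also obtain lower bounds and the asymptotic profiles of the velocity, the polymer distribution and the stress.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^d$, let $k,\nu>0$, and put $U(R)=-k\log(1-|R|^2)$ and $M=e^{-U}/\int_Be^{-U}$. The FENE model is

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\operatorname{div}\tau,\qquad \operatorname{div}u=0,\qquad \tau=\int_BR\otimes\nabla U\,\psi\,dR,\\
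&\partial_t\psi+u\cdot\nabla\psi=\operatorname{div}_R\big(-\kappa R\psi+M\nabla_R(\psi/M)\big),
\end{aligned}\tag{1.1}
$$

with zero flux on $\partial B$, $\psi\geq 0$ and $\int_B\psi\,dR=1$. Here $(\nabla u)_{ij}=\partial_ju_i$. We treat two cases:

- the **full model**, $\kappa=\nabla u$, for which we set $\alpha=1$;
- the **co-rotational model**, in which $\kappa$ is a fixed multiple of $\nabla u-\nabla u^T$, for which we set $\alpha=0$.

We write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm and $\langle t\rangle=1+t$. The Leray projector is $\mathbb P$, and $P_r$ is the sharp Fourier cutoff to $|\xi|\le r$.

### 1.1 Previous results

For the co-rotational model with $u_0\in L^1\cap L^2$, Schonbek [16] proved $\|u\|\lesssim\langle t\rangle^{-d/4+1/2}$ and conjectured the rate $\langle t\rangle^{-d/4}$. Luo and Yin [9, Theorem 4.1] stated this rate for $d\ge3$ and a logarithmic rate for $d=2$. They obtained $\langle t\rangle^{-1/2}$ for $d=2$ in [10].

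For the full model, the best result I know is due to Luo, Luo and Yin [11], following [5, 9]. They assume that the data are **small in $H^m$**, $m>1+d/2$, that $u_0\in L^1$, and that $\psi_0-M\in L^2(dR/M;L^1_x)$. They prove

$$\|u\|\lesssim\langle t\rangle^{-d/4},\qquad \|\psi-M\|_{L^2(dx\,dR/M)}\lesssim\langle t\rangle^{-d/4-1/2}.$$

Yao and Yu [18] treat the case $\nu=0$, also near equilibrium. Masmoudi [12] constructed global weak solutions of the full model for large data. I know of no decay result for these solutions on $\mathbb R^d$.

For the macroscopic Oldroyd-B model on $\mathbb R^3$, Hieber, Nguyen, Niche and Perusato [6] prove energy decay rates up to $t^{-3/2}$ for co-rotational weak solutions. They also prove two-sided bounds and an asymptotically Newtonian stress for small strong solutions. A decay characterization for small solutions of an inviscid Oldroyd-B model is given in [3].

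### 1.2 The class of solutions

For a symmetric traceless matrix $D$ put

$$\Phi(D)=\log\int_Be^{R\cdot DR/2}M\,dR,\qquad M_D=e^{R\cdot DR/2-\Phi(D)}M,$$

$$h_D=\int_B\psi\log\frac{\psi}{M_D}\,dR,\qquad \iota_D=4\int_B\Big|\nabla_R\sqrt{\psi/M_D}\Big|^2M_D\,dR.$$

For a field $D(x)$ let $H_D=\int h_D\,dx$ and $I_D=\int\iota_D\,dx$. We omit the subscript when $D=0$. Set

$$S=\tau-\mathrm{Id},\qquad E=\tfrac12\|u\|^2+\omega H,\qquad \mathcal D=\|\nabla u\|^2+I,$$

where $\omega=1$ if $\alpha=1$, and $\omega=1/\nu$ if $\alpha=0$. The data are always assumed to satisfy $E(0)<\infty$.

A *weak solution* has $E\in L^\infty(0,\infty)$ and $\mathcal D\in L^1(0,\infty)$, and satisfies (1.1) with its initial data in the weak sense. The test functions for $\psi$ are $C^1$ up to $\partial B$.

Statements about a time $t$ are understood outside a null set. An inequality $X'\le Z$ means that $X(t)\le X(t')+\int_{t'}^tZ$ for $t'<t$ outside a null set, and also for $t'=0$. Such an inequality can be multiplied by a positive $C^1$ weight. The energy inequalities of the model are

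$$
\begin{cases}
E'+\nu\|\nabla u\|^2+I\le0,&\alpha=1,\\[2pt]
H'+I\le0\quad\text{and}\quad \frac12(\|u\|^2)'+\nu\|\nabla u\|^2\le-\int S:\nabla u,&\alpha=0.
\end{cases}\tag{1.2}
$$

As is customary for the Navier–Stokes equations [17], we allow both solutions satisfying (1.2) and limits of approximations satisfying it.

**Definition.** A weak solution is *admissible* if it is a weak $L^1_{\rm loc}$ limit of pairs $(u^n,\psi^n)$ with the following properties.

1. Each pair is a weak solution of (1.1) with an extra term $F^n\in L^1_{\rm loc}([0,\infty);H^{-m})$, for some $m$, on the right of the momentum equation. Each pair satisfies (1.2).
2. $P_1F^n\to0$ in $L^1(0,T;L^2)$ for every $T$.
3. $u_0^n\to u_0$ in $L^2$, $\psi_0^n\to\psi_0$ in $L^1_{\rm loc}(\mathbb R^d;L^1(B))$, and $H^n(0)\to H(0)$.

Every weak solution satisfying (1.2) is admissible: take the constant sequence. Limits of the hyperviscous approximation $F^n=-n^{-1}(-\Delta)^mu^n$ are also admissible. This is how Masmoudi [12] constructs solutions of the full model. His theorem applies to all our data that satisfy

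$$\int \frac{\ell_0}{1+\sqrt{\ell_0}}\,dx<\infty,\qquad \ell_0=\int_B\psi_0\log^2(\psi_0/M)\,dR.$$

For existence in the co-rotational case, see [8, 16].

### 1.3 Results

Define

$$s_*=\frac d2+1,\qquad a=\frac1{d+2k+2},\qquad b=\frac a{d+2k+4},\qquad \mu=\nu+\frac{\alpha a}2.$$

Formula (2.6) below defines an *effective initial velocity* $w_0\in L^2$, which is linear in $(u_0,\psi_0-M)$. Put

$$v(t)=e^{\mu t\Delta}w_0,\qquad D_v=\tfrac\alpha2(\nabla v+\nabla v^T).$$

For $d\le4$, the theorem below is unchanged if $w_0$ is replaced by

$$w_0^\flat=u_0+\tfrac12\,\mathbb P\operatorname{div}\int_BR\otimes R\,\psi_0\,dR.\tag{1.3}$$

**Theorem 1.** Let $d\ge2$ and $k,\nu>0$. Let $(u,\psi)$ be an admissible solution of either model, with data of any size. Then the following hold as $t\to\infty$.

**(a)** $E(t)\to0$.

**(b)** For $0<s\le s_*$,
$$\|u(t)\|^2=O(t^{-s})\quad\Longleftrightarrow\quad\|v(t)\|^2=O(t^{-s}).$$
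When these conditions hold, $H(t)+\int_t^{t+1}\mathcal D=O(t^{-s-1})$.

**(c)** Suppose the conditions in (b) hold with $s<s_*$, and let $0<\delta<\min\{1,s,s_*-s\}$. Then

$$\|u(t)-v(t)\|^2=O(t^{-s-\delta}),$$

$$H_{D_v}(t)+\int_t^{t+1}\Big(\|\nabla(u-v)\|^2+\|\tau-\mathrm{Id}-aD_v\|^2\Big)=O(t^{-s-1-\delta}),$$

$$H(t)=\frac{\alpha b}8\|\nabla v(t)\|^2+O(t^{-s-1-\delta/2}).$$

In particular, $\|u\|^2\asymp t^{-s}$ if and only if $\|v\|^2\asymp t^{-s}$. In the full model this implies $H\asymp t^{-s-1}$.

**(d)** Suppose the conditions in (b) hold with $s>d/2$. Let $\Gamma_t$ be the heat kernel, let $Q=\int_BR\otimes R\,(\psi-M)\,dR$, and put
$$K=\int_0^\infty\!\!\int\Big(u\otimes u-\tfrac12(\kappa Q+Q\kappa^T)\Big)dx\,dt.$$
Then
$$\|u(t)-v(t)+\mathbb P\operatorname{div}(K\Gamma_{\mu t})\|^2=o(t^{-s_*}).$$

**(e)** The range in (b) is optimal. There are data with $\psi_0=M$ and $\hat u_0\in C_c^\infty(\mathbb R^d\setminus\{0\})$ for which $v$ decays exponentially, while every admissible solution has $\|u\|^2\asymp t^{-s_*}$.

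**Corollary 2.** Suppose $u_0\in L^1\cap L^2$ and $\psi_0-M\in L^{d/(d-1)}(\mathbb R^d;L^1(B))$. Then every admissible solution of either model satisfies
$$\|u(t)\|\lesssim\langle t\rangle^{-d/4},\qquad H(t)\lesssim\langle t\rangle^{-d/2-1}.$$
For $d=2$, the condition on $\psi_0$ follows from finite entropy. For $d\ge3$, the exponent $d/(d-1)$ cannot be increased.

Corollary 2 removes the smallness and regularity assumptions of [11] and weakens its integrability assumption. The polymer bound is now in entropy, because the weighted $L^2$ norm need not be finite. To my knowledge, the characterization, the lower bounds and the profiles in Theorem 1 are new for FENE even for small smooth data.

The sharpness statement also corrects [9, Theorem 4.1] as stated in its arXiv version. There the only integrability assumption on $\psi_0$ is $\psi_0-M\in L^2(dx\,dR/M)$. Section 7 shows that this does not give the rate $t^{-d/4}$ when $d\ge3$. The stationary problem, which is also studied in [9], is not considered here.

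**Method.** There are two main ingredients. First, a hierarchy of polynomial moments removes the linear effect of the stress exactly at low frequencies. Its first member is the classical Giesekus formula for the stress [1]. Second, we measure the entropy relative to the local equilibrium $M_D$ determined by the low-frequency strain. This replaces the higher-order energy estimates that weak solutions lack.

Entropy methods for dumbbells, including entropy relative to stationary flows, come from Jourdain, Le Bris, Lelièvre and Otto [7]. Section 3 uses the Fourier splitting of Schonbek [15] and Wiegner [17]. The Navier–Stokes counterparts of (b), (d) and (e) are in [4, 13, 14, 17].

## 2. The effective velocity

In this section, constants depend only on the parameters of the model.

### 2.1 Inequalities in the variable $R$

Write $f=\psi/M$, $A=\int_BR\otimes R\,\psi$ and $A_D=\int_BR\otimes R\,M_D$. Beta integrals give $\int_BR_1^2M=a$ and $\int_BR_1^2R_2^2M=b$. Thus $A=a\,\mathrm{Id}+Q$.

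All derivatives of $\Phi$ of positive order are bounded, since they are cumulants of bounded random variables. Moreover,

$$d\Phi(D)[D']=\tfrac12A_D:D',\qquad \Phi(D)=\tfrac b4|D|^2+O(|D|^3).$$

We use Pinsker's inequality and the Bakry–Émery logarithmic Sobolev inequality. The latter states that, for a probability density $e^{-W}$ on a convex domain with $\nabla^2W\ge c\,\mathrm{Id}$, relative entropy is at most $1/(2c)$ times relative Fisher information; see [2]. Since $\nabla^2U\ge2k\,\mathrm{Id}$,

$$\|\psi-M_D\|_{L^1(B)}^2\le2h_D\quad\text{for all }D,\qquad 2k\,h_D\le\iota_D\quad\text{if }|D|\le k.\tag{2.1}$$

If $\iota<\infty$ and $X$ is a smooth vector field on $\overline B$, then

$$\int_BX\cdot\nabla_Rf\,M=\int_B(X\cdot\nabla U-\operatorname{div}X)\,\psi.\tag{2.2}$$

Indeed, (2.2) holds for $\min(f,N)$, because $M$ vanishes on $\partial B$ and $\nabla M\in L^1$. We have $\nabla_R f\in L^1(M\,dR)$. Taking $X=R$ and using monotone convergence gives $|\nabla U|\psi\in L^1$. Dominated convergence then gives (2.2).

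In particular,
$$S=\int_BR\otimes\nabla_Rf\,M=\int_BR\otimes(\nabla_R\log f-DR)\,\psi+AD.$$
Since $\iota_D=\int_B|\nabla_R\log f-DR|^2\psi$, it follows that

$$|S-aD|\le\sqrt{\iota_D}+|Q||D|,\qquad \iota_D=\iota-2D:S+D:(DA).\tag{2.3}$$

Taking $D=0$ gives $\|S\|^2\le I$. Hence (1.2) implies, in both models,

$$E'+c\mathcal D\le0.\tag{2.4}$$

### 2.2 A hierarchy of moments

Let $L=-\Delta_R+\nabla U\cdot\nabla_R$ and $\Pi(R)=R\otimes R-|R|^2\mathrm{Id}/d$.

**Lemma 3.** There are polynomials $p_j$, $j\ge0$, with $p_0=\frac12$, such that $\varphi_j=p_j(|R|^2)\Pi(R)$ satisfies
$$L\varphi_0=\frac{2k\,\Pi}{1-|R|^2},\qquad L\varphi_{j+1}=\varphi_j,\qquad\|\varphi_j\|_{C^1(\overline B)}\le C(2k)^{-j}.$$

*Proof.* Put $\theta=|R|^2$. The entries of $\Pi$ are harmonic and homogeneous of degree two. Therefore $(1-\theta)L(p(\theta)\Pi)=(\mathcal Tp)(\theta)\Pi$, where
$$\mathcal Tp=-(1-\theta)\big(4\theta p''+(2d+8)p'\big)+4k(\theta p'+p).$$
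On monomials,
$$\mathcal T\theta^n=\big(\gamma_n+4k(n+1)\big)\theta^n-\gamma_n\theta^{n-1},\qquad\gamma_n=2n(2n+d+2).$$
So $\mathcal T$ is triangular and invertible on polynomials.

For $p=\sum q_n\theta^n$, let $|p|_*=\sum(n+1)|q_n|$. By the triangle inequality, the sum of the absolute values of the coefficients of $\mathcal Tp$ is at least $4k|p|_*$. Define $p_{j+1}=\mathcal T^{-1}((1-\theta)p_j)$. Then $4k|p_{j+1}|_*\le2|p_j|_*$. Since $|p|_*$ controls the $C^1[0,1]$ norm, the lemma follows. ∎

Set $Q_j=\int_B\varphi_j\psi=\int_B\varphi_j(\psi-M)$ for $j\ge0$. Let $Q_{-1}=\int_B(L\varphi_0)\psi$, which is the traceless part of $\tau$.

For a radial weight $m$ and a traceless matrix $\kappa$, isotropy gives
$$\int_B(R\cdot\kappa R)\,\Pi\,m=(\kappa+\kappa^T)\int_BR_1^2R_2^2\,m.$$
Integrating by parts, we obtain
$$\int_B(\kappa R\cdot\nabla_R)\varphi_j\,M=m_j(\kappa+\kappa^T),\qquad m_0=\tfrac a2,\qquad|m_j|\le C(2k)^{-j}.$$
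Now test the equation for $\psi$ with $\varphi_j$ and use (2.2). The result is

$$\partial_tQ_j+\partial_l(u_lQ_j)+Q_{j-1}=\alpha m_j(\nabla u+\nabla u^T)+G_j,\tag{2.5}$$

where $G_j=\int_B(\kappa R\cdot\nabla_R)\varphi_j\,(\psi-M)$. By (2.1),
$$\|Q_j\|\le C(2k)^{-j}\sqrt H,\qquad\|G_j\|_{L^1}\le C(2k)^{-j}\|\nabla u\|\sqrt H.$$

By the implicit function theorem, the equation
$$\lambda=|\xi|^2\Big(\nu+\alpha\sum_{j\ge0}m_j\lambda^j\Big)$$
has a real solution $\lambda(\xi)=\mu|\xi|^2+O(|\xi|^4)$ for small $\xi$. Fix $r_0\in(0,1]$ such that
$$\tfrac\mu2|\xi|^2\le\lambda(\xi)\le\min\{2\mu|\xi|^2,k\}\qquad\text{for }|\xi|\le r_0.$$
Using the unitary Fourier transform, define

$$\hat w=\mathbf 1_{|\xi|\le r_0}\Big(\hat u+i\,\mathbb P_\xi\sum_{j\ge0}\lambda(\xi)^j\,\hat Q_j\,\xi\Big).\tag{2.6}$$

The series converges geometrically in $L^2$. The field $w_0$ is given by the same formula applied to the initial data.

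**Lemma 4.** For every weak solution with extra force $F$, and for $|\xi|\le r_0$,

$$\partial_t\hat w+\lambda\hat w=i\,\mathbb P_\xi N\xi+\mathbb P_\xi\hat F,\qquad N=-\widehat{u\otimes u}+\sum_{j\ge0}\lambda^j\big(\hat G_j-i\xi_l\widehat{u_lQ_j}\big).\tag{2.7}$$

Moreover,

$$|N|\le C(\|u\|^2+\mathcal D),\qquad|N\xi|\le C\sqrt{E\mathcal D},\tag{2.8}$$

$$\|P_r(u-w)\|\le Cr\sqrt H\qquad(0<r\le r_0).\tag{2.9}$$

*Proof.* We have $\mathbb P\operatorname{div}\tau=\mathbb P\operatorname{div}Q_{-1}$ and $\operatorname{div}(\nabla u+\nabla u^T)=\Delta u$. By (2.5), the linear terms in $\partial_t\hat w$ are
$$-|\xi|^2\Big(\nu+\alpha\sum_j m_j\lambda^j\Big)\hat u+i\,\mathbb P_\xi\Big(\hat Q_{-1}-\sum_{j\ge0}\lambda^j\hat Q_{j-1}\Big)\xi=-\lambda\hat w.$$
This proves (2.7).

The sum in $N$ is bounded by $C(\|\nabla u\|+\|u\|)\sqrt H$. Also,
$$|\widehat{u\otimes u}|\le C\|u\|^2,\qquad |\widehat{u\otimes u}\,\xi|=|\widehat{u\cdot\nabla u}|\le C\|u\|\|\nabla u\|.$$
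Since $H\le C\min(E,I)$, we get (2.8). Estimate (2.9) follows from (2.6). ∎

Define $z$ and $y$, with Fourier support in $|\xi|\le r_0$, by
$$\hat z(t)=e^{-\lambda t}\hat w_0,\qquad\hat y(t)=i\int_0^te^{-\lambda(t-t')}\,\mathbb P_\xi N(t',\xi)\xi\,dt'.$$
When $F=0$, we have $w=z+y$.

By dyadic decomposition, the bound $\|v(t)\|^2\lesssim\langle t\rangle^{-s}$ is equivalent to

$$\|P_\rho w_0\|^2\lesssim\rho^{2s}\qquad(0<\rho\le r_0).\tag{$A_s$}$$

On $|\xi|\le r_0$ we have $|e^{-\lambda t}-e^{-\mu|\xi|^2t}|\le Ct|\xi|^4e^{-\mu|\xi|^2t/2}$. Hence $(A_s)$ gives, for each $l\ge0$,

$$\|\nabla^lz\|+\|\nabla^lv\|+\langle t\rangle\|\nabla^l(z-v)\|\lesssim\langle t\rangle^{-(s+l)/2}.\tag{2.10}$$

## 3. Decay of the free energy

**Convention for Sections 3–5.** Fix $T>0$. We work on $[0,T]$ with an approximation $(u^n,\psi^n)$ and drop the index $n$. The fields $w_0$, $z$ and $v$ always refer to the limiting data. Constants may depend on a bound for $E(0)$, and on $s$, $\delta$ and the constant in $(A_s)$. They do not depend on $T$ or $n$.

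Property 3 of the definition implies that $\psi_0^n-\psi_0\to0$ in $L^2_xL^1_R$. On bounded sets this holds because the $L^1_R$ norm is at most $2$. Outside large balls, the entropies are uniformly small, by convergence of $H^n(0)$ and lower semicontinuity on balls, so (2.1) applies.

Consequently $w^n(0)\to w_0$ in $L^2$. For $n$ large, depending on $T$, we therefore have

$$w=z+y+e,\qquad\sup_{[0,T]}\|e\|+\int_0^T\|P_1F\|\,dt\le\eta:=\langle T\rangle^{-d-2}.\tag{3.1}$$

Put $Y_s(t)=1+\int_0^t\langle t'\rangle^{-s}dt'$. Let $\delta$ be as in Theorem 1(c) when $s<s_*$, and let $\delta=0$ when $s=s_*$. Checking the cases $s<1$, $s=1$ and $s>1$ gives

$$\langle t\rangle^{-s_*}Y_s(t)^2\lesssim\langle t\rangle^{-s-\delta}.\tag{3.2}$$

**Proposition 5.** On $[0,T]$, the function $E$ is bounded by a function that is independent of $T$ and $n$ and tends to zero at infinity. If $(A_s)$ holds with $0<s\le s_*$, then

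$$E(t)+\int_{t/2}^t\mathcal D\lesssim\langle t\rangle^{-s},\qquad\|y(t)\|^2\lesssim\langle t\rangle^{-s-\delta}.\tag{3.3}$$

*Proof.* Let $Y(t)=1+\int_0^tE$. By (2.4) and (2.8), $\|P_ry\|^2\lesssim r^{2s_*}Y^2$.

We have $r^2\|u\|^2\le\|\nabla u\|^2+r^2\|P_ru\|^2$ and $H\lesssim I$. With (2.9), this gives, for $r\le r_0$,
$$r^2E\lesssim\mathcal D+r^2\big(\|z\|^2+\eta^2+r^{2s_*}Y^2\big).$$
Thus (2.4) implies, for every sufficiently small positive function $\beta(t)$,

$$E'+\beta E\le C\beta\big(\|z\|^2+\eta^2+\beta^{s_*}Y^2\big).\tag{3.4}$$

Fix a large $t_0$ and put $\ell(t)=\log(t+t_0)$. First choose $\beta=3/((t+t_0)\ell)$, for which the integrating factor is $\ell^3$. Since $Y\lesssim\langle t\rangle$ and $s_*\ge2$, we have $\eta^2+\beta^{s_*}Y^2\lesssim\ell^{-2}$. Hence
$$E(t)\lesssim\ell(t)^{-2}+\ell(t)^{-3}\int_0^t(\ell^3)'\,\|z\|^2\,dt'.$$
The right side tends to zero because $\|z(t)\|\to0$. Under $(A_s)$ it is $O(\ell^{-2})$, so $Y\lesssim\langle t\rangle\ell^{-2}$.

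Next choose $\beta=(s_*+1)/(t+t_0)$. Since $Y$ is nondecreasing, (3.4) gives

$$Y'=E\lesssim\langle t\rangle^{-s}+\langle t\rangle^{-s_*}Y^2\lesssim\langle t\rangle^{-s}+\frac{Y}{\langle t\rangle\ell^2}.\tag{3.5}$$

The last coefficient is integrable, so Gronwall's lemma gives $Y\lesssim Y_s$. The first inequality in (3.5) and (3.2) now give $E\lesssim\langle t\rangle^{-s}$. The bound on $\int_{t/2}^t\mathcal D$ follows from (2.4).

Finally, use (2.8) and split the time integral at $t/2$:
$$\|y(t)\|\lesssim\int_0^t\langle t-t'\rangle^{-s_*/2}(E+\mathcal D)\,dt'\lesssim\langle t\rangle^{-s_*/2}Y_s(t)+\langle t\rangle^{-s}\log(2+t).$$
The bound on $y$ follows from (3.2) and $\delta<s$. ∎

## 4. Entropy relative to a local equilibrium

For $0<r\le r_0$ put
$$V=P_ru,\qquad\tilde u=u-V,\qquad D=\tfrac\alpha2(\nabla V+\nabla V^T),$$
$$\widetilde E=\tfrac12\|\tilde u\|^2+\omega H_D,\qquad\widetilde{\mathcal D}=\|\nabla\tilde u\|^2+I_D,\qquad\Theta=\|\nabla^3w\|^2+E\|\nabla w\|^2.$$

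**Proposition 6.** There is $r>0$, depending only on the parameters and on the bound for $E(0)$, such that

$$\widetilde E'+c(\widetilde E+\widetilde{\mathcal D})\le C(\Theta+\|P_1F\|),\tag{4.1}$$

$$\|\nabla V\|^2\lesssim\|\nabla w\|^2+H_D,\qquad\|\nabla(V-w)\|^2\lesssim\Theta+H_D.\tag{4.2}$$

*Proof.* Until the last paragraph, constants are independent of $r$. Since $d\ge2$, Bernstein's inequality and (2.1) give

$$\|\nabla V\|_\infty+\|\nabla^2V\|_\infty\lesssim r\|\nabla V\|,\qquad\|\tilde u\|\le r^{-1}\|\nabla\tilde u\|,\qquad\|u\|+\|\nabla V\|+\|Q\|\lesssim\sqrt E.\tag{4.3}$$

Take $r$ so small that $|D|\le k$. Then $\|A-A_D\|^2\lesssim H_D\lesssim I_D$.

The field $V$ is absolutely continuous in time with values in every Sobolev space, and

$$\partial_tV=\nu\Delta V+P_r\mathbb P(\operatorname{div}S-u\cdot\nabla u+F).\tag{4.4}$$

Therefore

$$\tfrac12(\|V\|^2)'=-\nu\|\nabla V\|^2-\int S:\nabla V+\mathcal R,\qquad\mathcal R=\int\tilde u\cdot(u\cdot\nabla)V+\int P_1F\cdot V.\tag{4.5}$$

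By (4.3), $|\mathcal R|\lesssim\sqrt E\,\|\nabla V\|\|\nabla\tilde u\|+\|P_1F\|$.

**Step 1.** We prove that, for small $r$,

$$\widetilde E'+c\widetilde{\mathcal D}\le C\big(\|\nabla^3V\|^2+E\|\nabla V\|^2+\|P_1F\|\big).\tag{4.6}$$

Suppose first that $\alpha=0$, so that $D=0$. Subtracting (4.5) from (1.2) gives
$$\widetilde E'+\nu\|\nabla\tilde u\|^2+\nu^{-1}I\le-\int S:\nabla\tilde u-\mathcal R.$$
Since $\|S\|^2\le I$, this proves (4.6).

Now let $\alpha=1$. We have

$$H_D-H=\int\big(\Phi(D)-\tfrac12D:Q\big)\,dx.\tag{4.7}$$

Testing the equation for $\psi$ with $R\otimes R$ gives
$$\partial_tQ+u\cdot\nabla Q=\nabla u\,A+A\nabla u^T-2S.$$
Thus $\partial_tQ\in L^2(0,T;H^{-m})$ for large $m$, and we may differentiate (4.7):
$$(H_D-H)'=-\tfrac12\int(\partial_tD+u\cdot\nabla D):(A-A_D)-\int D:(\nabla u\,A)+\int D:S.$$
Here we used $\int(u\cdot\nabla D):A_D=2\int u\cdot\nabla\Phi(D)=0$.

Add this identity to (1.2), subtract (4.5), and use the identity in (2.3). We obtain

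$$\widetilde E'+\nu\|\nabla\tilde u\|^2+I_D\le-\mathcal R-\int D:\big((\nabla u-D)A\big)-\tfrac12\int(\partial_tD+u\cdot\nabla D):(A-A_D).\tag{4.8}$$

Write $\nabla u-D=\nabla\tilde u+W$, where $W$ is the antisymmetric part of $\nabla V$. There are two cancellations. First, $\int D:\nabla\tilde u=0$, because the Fourier supports are disjoint. Second, $D:(WA_D)=0$, because $A_D$ is symmetric and commutes with $D$. Hence
$$\int D:\big((\nabla u-D)A\big)=\int D:(\nabla\tilde u\,Q)+\int D:\big(W(A-A_D)\big).$$
By (4.3), both of these integrals, and the term containing $u\cdot\nabla D$ in (4.8), are bounded by $C\sqrt E\,\|\nabla V\|\,\widetilde{\mathcal D}^{1/2}$.

It remains to estimate $\partial_tD$. In (4.4) write $S=aD+(S-aD)$, and apply Bernstein's inequality to $u\cdot\nabla u\in L^1$. With (2.3), this gives
$$
\begin{aligned}
\|\partial_tD\|&\lesssim\|\nabla^3V\|+r^2\|S-aD\|+r^{1+d/2}\|u\|\|\nabla u\|+\|P_1F\|\\
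&\lesssim\|\nabla^3V\|+r^2\widetilde{\mathcal D}^{1/2}+\sqrt E\,\|\nabla V\|+\|P_1F\|.
\end{aligned}
$$
We have $\|A-A_D\|\lesssim\widetilde{\mathcal D}^{1/2}$. For the force term we use instead $\|A-A_D\|\lesssim\|Q\|+\|D\|\lesssim1$. Young's inequality and a small choice of $r$ now give (4.6).

**Step 2.** We compare $V$ with $w$. In $L^1(B)$,
$$M_D=M\big(1+\tfrac12R\cdot DR\big)+O(|D|^2).$$
By isotropy and (2.1),

$$|Q_j-c_jD|\lesssim(2k)^{-j}\big(\sqrt{h_D}+|D|^2\big),\qquad c_j=\int_Bp_j(|R|^2)R_1^2R_2^2M,\tag{4.9}$$

and $|c_j|\lesssim(2k)^{-j}$. Insert this in (2.6). For $l=1,3$ we get

$$\|\nabla^l(V-P_rw)\|\lesssim r^{l-1}\|\nabla^3V\|+r^{l+1}\big(\sqrt{H_D}+\sqrt E\,\|\nabla V\|\big).\tag{4.10}$$

Since $\|\nabla^3V\|\le r^2\|\nabla V\|$, for small $r$ these two inequalities give
$$\|\nabla V\|\lesssim\|\nabla w\|+r^2\sqrt{H_D},\qquad\|\nabla^3V\|^2+E\|\nabla V\|^2\lesssim\Theta+r^4H_D.$$

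Now fix $r$ so small that the term $r^4H_D$ is absorbed on the left of (4.6). For this $r$ we have $\widetilde E\lesssim\widetilde{\mathcal D}$, which proves (4.1). Finally, (4.2) follows from the last display, (4.10), and $\|\nabla(w-P_rw)\|\le r^{-2}\|\nabla^3w\|$. ∎

## 5. Decay of the entropy and the gradient

**Proposition 7.** Assume $(A_s)$ with $0<s\le s_*$. Then, for $t\le T$,

$$H(t)+\|(1-P_{r_0})u(t)\|^2+\int_{(t-1)_+}^t\mathcal D\lesssim\langle t\rangle^{-s-1},\tag{5.1}$$

$$\|u(t)-v(t)\|^2\lesssim\langle t\rangle^{-s-\delta},\tag{5.2}$$

$$H_{D_v}(t)+\int_{(t-1)_+}^t\big(\|\nabla(u-v)\|^2+I_{D_v}\big)\lesssim\langle t\rangle^{-s-1-\delta}.\tag{5.3}$$

*Proof.* By (4.7), $\widetilde E(0)\lesssim1$. Integrating (4.1) gives

$$\widetilde E(t)+\int_{(t-1)_+}^t\widetilde{\mathcal D}\lesssim e^{-ct}+\eta+\int_0^te^{-c(t-t')}\Theta(t')\,dt'.\tag{5.4}$$

Let
$$X=\sup_{[0,T]}\langle t\rangle^{(s+1)/2}\|\nabla w(t)\|.$$
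This is finite because $\|\nabla w\|\le\|w\|\lesssim1$. We have $\Theta\lesssim\|\nabla w\|^2$. By (4.2),
$$\mathcal D\lesssim\widetilde{\mathcal D}+\|\nabla V\|^2\lesssim\widetilde{\mathcal D}+\|\nabla w\|^2.$$
Thus (5.4) implies

$$\int_{(t-1)_+}^t\mathcal D\lesssim(1+X)^2\langle t\rangle^{-s-1}.\tag{5.5}$$

To estimate $\nabla y$, use the first bound in (2.8) on $[0,t/2]$ and the second on $[t/2,t]$. On the latter interval, apply (3.3), and apply Cauchy–Schwarz and (5.5) on unit subintervals. This gives

$$
\begin{aligned}
\|\nabla y(t)\|&\lesssim\langle t\rangle^{-(s_*+1)/2}Y_s(t)+\int_{t/2}^t\langle t-t'\rangle^{-s_*/2}\sqrt{E\mathcal D}\,dt'\\
&\lesssim\langle t\rangle^{-(s+1+\delta)/2}+(1+X)\langle t\rangle^{-s-1/2}\log(2+t).
\end{aligned}\tag{5.6}
$$

Together with (2.10) and (3.1), this shows that
$$\langle t\rangle^{(s+1)/2}\|\nabla w(t)\|\le C+C(1+X)\langle t\rangle^{-s/2}\log(2+t).$$
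The coefficient of $1+X$ is at most $1/2$ for $t\ge T_*$, where $T_*$ is independent of $T$ and $n$. For $t\le T_*$, the left side is bounded. Hence $X\le C$.

Now (5.6) gives $\|\nabla y\|^2\lesssim\langle t\rangle^{-s-1-\delta}$. Since $\|\nabla^3w\|\le\|\nabla^3z\|+\|\nabla y\|+\eta$, we obtain
$$\Theta+\|\nabla(w-v)\|^2\lesssim\langle t\rangle^{-s-1-\delta}.$$
By (5.4) and (4.2),

$$\widetilde E(t)+\|\nabla(V-v)(t)\|^2+\int_{(t-1)_+}^t\widetilde{\mathcal D}\lesssim\langle t\rangle^{-s-1-\delta}.\tag{5.7}$$

For symmetric traceless fields $D,D'\in L^2$, Taylor's formula for $\Phi$ gives
$$h_{D'}=h_D-\tfrac12(D'-D):(A-A_D)+O(|D'-D|^2).$$
Consequently,
$$H_{D'}\lesssim H_D+\|D'-D\|^2,\qquad I_{D'}\le2I_D+2\|D'-D\|^2.$$
Taking $D'=0$ and using (5.5) and (5.7) proves (5.1). Taking $D'=D_v$ proves (5.3).

Finally, (2.9) and (5.1) give

$$\|u-w\|^2\lesssim\langle t\rangle^{-s-1}.\tag{5.8}$$

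Since $u-v=(u-w)+y+e+(z-v)$, estimate (5.2) follows from (5.8), (3.3), (3.1) and (2.10). ∎

## 6. Proof of Theorem 1

From now on, $(u,\psi)$ is the admissible solution itself, so $F=0$ and $w=z+y$.

The functional $E$ and the functionals in (5.1)–(5.3) are nonnegative and convex in $(u,\psi)$. Their time integrals are weakly lower semicontinuous. Integrate the bounds over an arbitrary time interval, let $n\to\infty$, and apply Lebesgue differentiation.

The constants do not depend on $T$. Hence the bounds on $E$ in Proposition 5, and (5.1)–(5.3), hold for $(u,\psi)$ on $(0,\infty)$. So does (5.8), by (2.9). In the same way, $\int_0^\infty\mathcal D\le CE(0)$.

**Parts (a) and (b).** We have proved (a), and we have proved that $(A_s)$ implies all the bounds in (b).

Conversely, suppose $\|u\|^2\lesssim\langle t\rangle^{-s}$. Let $\rho\le r_0$ and $t\in[\rho^{-2},2\rho^{-2}]$. Then $e^{-\lambda t}\ge e^{-4\mu}$ for $|\xi|\le\rho$. By (2.8), (2.9) and (3.2),

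$$\|P_\rho w_0\|^2\lesssim\|u(t)\|^2+\rho^2H(t)+\rho^{2s_*}Y_s(t)^2\lesssim\rho^{2s}+\rho^2H(t).\tag{6.1}$$

Since $H\lesssim I\in L^1(0,\infty)$, we can choose $t$ so that $H(t)\lesssim\rho^2$. This proves $(A_{\min(s,2)})$. Up to this point, the converse holds for every weak solution, admissible or not.

If $(A_\sigma)$ holds for some $0<\sigma<s$, then $H\lesssim\langle t\rangle^{-\sigma-1}$ by (5.1). So (6.1) gives $(A_{\min(s,\sigma+2)})$. Finitely many steps give $(A_s)$.

**Part (c).** The bounds on $u-v$ and $H_{D_v}$ are (5.2) and (5.3). The stress bound follows from (2.3), since $\|Q\|\,\|D_v\|_\infty\lesssim\langle t\rangle^{-s-1}$.

For the entropy, write
$$H=H_{D_v}+\tfrac12\int D_v:(A-A_{D_v})+\int\Big(\tfrac12D_v:A_{D_v}-\Phi(D_v)\Big).$$
The first two terms are $O(t^{-s-1-\delta/2})$, by (5.3) and (2.1). The last integrand equals $\frac b4|D_v|^2+O(|D_v|^3)$. We also have $\|D_v\|^2=\frac\alpha2\|\nabla v\|^2$ and $\|D_v\|_\infty\lesssim t^{-1/2}$. This proves the expansion of $H$.

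The equivalence of the two-sided bounds follows from (b) and (5.2). Suppose $\|v\|^2\asymp t^{-s}$. For a sufficiently large fixed $\Lambda$,
$$t^{-s}\lesssim\|v(t)\|^2-\|v(\Lambda t)\|^2=2\mu\int_t^{\Lambda t}\|\nabla v\|^2\le2\mu\Lambda t\,\|\nabla v(t)\|^2.$$
Hence $H\asymp t^{-s-1}$ when $\alpha=1$.

**Part (d).** Here $s>d/2\ge1$, so the integral defining $K$ converges absolutely. By (5.8) and (2.10), $u-v-y=o(t^{-s_*/2})$ in $L^2$.

By (2.8) and (5.1), the contribution of $[t/2,t]$ to $y$ is $O(t^{-s}\log t)$. This is $o(t^{-s_*/2})$, since $s>d/2\ge s_*/2$.

Let $y_1$ be the contribution of $[0,t/2]$. The function $N(t',\xi)$ is continuous in $\xi$ and is dominated by an integrable function of $t'$. Thus, for each $\zeta\ne0$,
$$\sqrt t\,\hat y_1(t,\zeta/\sqrt t)\longrightarrow ie^{-\mu|\zeta|^2}\mathbb P_\zeta\Big(\int_0^\infty N(t',0)\,dt'\Big)\zeta=-i(2\pi)^{-d/2}e^{-\mu|\zeta|^2}\mathbb P_\zeta K\zeta.$$
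For the last equality, note that $G_0$ is the traceless part of $\frac12(\kappa Q+Q\kappa^T)$ and that $\mathbb P_\zeta\zeta=0$.

The left side is bounded by $C|\zeta|e^{-\mu|\zeta|^2/4}$, so the convergence holds in $L^2(d\zeta)$. Rescaling proves (d).

**Part (e).** By scaling, $\|\mathbb P\operatorname{div}(K\Gamma_{\mu t})\|^2=c_Kt^{-s_*}$. The constant $c_K$ vanishes only if every vector is an eigenvector of $K$. By (d), it suffices to arrange that $K_{11}\ne K_{22}$.

Choose $\phi$ with $\|\phi\|=1$ and $\hat\phi=\chi(\xi)\mathbb P_\xi e_1$. Here $\chi$ is smooth, real and even. It is supported in $\{\rho/2\le|\xi|\le\rho\}$, with $\rho\le r_0$, and in a cone about the $e_2$ axis so narrow that
$$|\hat\phi_1|^2-|\hat\phi_2|^2\ge\tfrac12|\hat\phi|^2.$$
Take $u_0=\varepsilon\phi$, with $0<\varepsilon\le1$, and $\psi_0=M$. Then $w_0=u_0$, and
$$\int_0^\infty\|z\|^2dt=\varepsilon^2J,\qquad J=\int\frac{|\hat\phi|^2}{2\lambda}\,d\xi\ge\frac1{4\mu\rho^2}.$$

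In what follows, $C$ is independent of $\rho$ and $\varepsilon$. We have $\int_0^\infty\mathcal D\le C\varepsilon^2$ and, by (2.9), $\|u-w\|^2\le C\mathcal D$. Put $Z(T)=\|u\|_{L^2(0,T;L^2)}$. Since $\langle t\rangle^{-s_*/2}\in L^2(0,\infty)$, Young's inequality and (2.8) give
$$\|u-z\|_{L^2(0,T;L^2)}\le C\varepsilon+CZ(T)^2.$$
If $\varepsilon$ is small in terms of $J$, continuity in $T$ gives $Z(T)\le2\varepsilon(\sqrt J+C)$ for all $T$. After decreasing $\varepsilon$ further, $\|u-z\|_{L^2(0,\infty;L^2)}\le2C\varepsilon$.

Also, $\iint|\kappa||Q|\le C\int\mathcal D\le C\varepsilon^2$. Therefore
$$K_{11}-K_{22}\ge\varepsilon^2\big(J/2-C\sqrt J-C\big).$$
This is positive if we choose first $\rho$ and then $\varepsilon$ small enough. ∎

**Justification of (1.3).** On $|\xi|\le r_0$, the difference $\hat w_0-\hat w_0^\flat$ consists of the terms $j\ge1$ in (2.6). It is therefore $|\xi|^3$ times an $L^2$ function. The remaining frequencies of $w_0^\flat\in H^{-1}$ decay exponentially under the heat flow. Hence
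$$\|\nabla^le^{\mu t\Delta}(w_0-w_0^\flat)\|^2=o(t^{-3-l}).$$
For $d\le4$ we have $s_*\le3$, so this difference is absorbed in every error term of Theorem 1.

## 7. Proof of Corollary 2

Let $q=d/(d-1)\in(1,2]$. By Lemma 3, $\|Q_j(0)\|_{L^q}\lesssim(2k)^{-j}$. The Hausdorff–Young and Hölder inequalities give
$$\|P_\rho w_0\|\lesssim\rho^{d/2}+\rho^{1+d(1/q-1/2)}\lesssim\rho^{d/2}.$$
So Theorem 1(b) applies with $s=d/2$. When $d=2$ we have $q=2$, and the hypothesis on $\psi_0$ follows from (2.1).

For sharpness, let $d\ge3$, $d/2<\gamma<d-1$ and $0<\varepsilon\le1$. Take

$$u_0=0,\qquad\psi_0=M\big(1+\varepsilon g(x)R_1R_2\big),\qquad g(x)=(1+|x|^2)^{-\gamma/2}.\tag{7.1}$$

These data are positive and normalized, and they have finite entropy. The perturbation $\psi_0-M$ has size $O(\varepsilon)$ in every space $H^m_x(L^2(dR/M))$. It belongs to $L^p_xL^1_R$ for all $p>d/\gamma$.

With $c_j$ as in (4.9), we have $Q_j(0)=\varepsilon c_jg\,(e_1\otimes e_2+e_2\otimes e_1)$ and $c_0=b/2$. Therefore, near $\xi=0$,
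$$\hat w_0=i\varepsilon\big(\tfrac b2+O(|\xi|^2)\big)\,\hat g(\xi)\,\mathbb P_\xi(\xi_2e_1+\xi_1e_2).$$
The function $\hat g$ is a Bessel potential kernel, so $\hat g(\xi)\asymp|\xi|^{\gamma-d}$ near zero. It follows that $\|v\|^2\asymp t^{-s}$ with
$$s=\gamma+1-\tfrac d2\in\big(1,\tfrac d2\big).$$
By Theorem 1(c), every admissible solution has $\|u\|^2\asymp t^{-s}$, which is slower than $t^{-d/2}$. Letting $\gamma\uparrow d-1$ covers every exponent $p>d/(d-1)$. ∎

**Remark.** The data (7.1) satisfy the hypotheses of [9, Theorem 4.1] in its arXiv version. If $\gamma$ is chosen so that $s<2$, the first step after (6.1) shows that no weak solution with these data satisfies $\|u\|\lesssim\langle t\rangle^{-d/4}$. The proof in [9] uses an inequality of the form
$$\int_0^t\langle t'\rangle^{d-1}\int_0^{t'}G(\sigma)\,d\sigma\,dt'\lesssim\int_0^t\langle t'\rangle^dG(t')\,dt',$$
which fails for rapidly decaying $G\ge0$. The hypotheses of that theorem imply $(A_1)$, so Theorem 1 gives $\|u\|\lesssim\langle t\rangle^{-1/2}$. For $d\ge3$, letting $\gamma\downarrow d/2$ shows that this exponent is the best possible under those hypotheses. Corollary 2 supplies the sharp Lebesgue condition under which Schonbek's conjectured rate holds.
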